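# Self-similar solutions of the $p$-Laplace heat equation: the exact bifurcation diagram for $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $p>2$, $N\ge1$ and every similarity exponent, the exact number of radial self-similar solutions of $u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$ whose rescaled profile is periodic in $\ln r$. There are at most two that change sign, and they merge at a single exponent $\bar\alpha$. We also count the zeros of the regular solutions. The sign-changing ones with finite final data form a sequence whose exponents converge to $\bar\alpha$ at the rate $n^{-2}$. This decides the alternatives left open in Bidaut-Véron's classification and proves her two conjectures.

## 1. Introduction and main results

This paper concerns the equation
$$u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0\tag{$E_u$}$$
in $\mathbb R^N$, with $N\ge1$ and $p>2$. Put
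$$\gamma=\frac p{p-2},\qquad p'=\frac p{p-1},\qquad \beta=(p-2)(\alpha+\gamma).$$
For $\alpha\ne-\gamma$ and $\varepsilon=\pm1$, the function
$$u(x,t)=(\varepsilon\beta t)^{-\alpha/\beta}w(r),\qquad r=(\varepsilon\beta t)^{-1/\beta}|x|,$$
solves $(E_u)$ for $x\ne0$ when
$$(|w'|^{p-2}w')'+\frac{N-1}r|w'|^{p-2}w'+\varepsilon(rw'+\alpha w)=0\quad\text{in }(0,\infty).\tag{$E_w$}$$
We study $(E_w)$ for $\alpha=-\gamma$ as well. Solutions are counted up to the symmetries $w\mapsto\pm\lambda^{-\gamma}w(\lambda r)$. We call $w$ *regular* if $w(0)\neq0=w'(0)$. We call it a *periodic profile* if $r^{-\gamma}w$ is a nonconstant periodic function of $\ln r$.

Bidaut-Véron [1] classified the solutions of $(E_w)$ in Theorems 1.1–1.5 of her paper. Periodic profiles can occur only for $\varepsilon=-1$ and $\alpha<-p'$. Two exponents then play a role:
$$-\gamma<\alpha^*=-\gamma+\frac{\gamma(N+\gamma)}{(p-1)(N+2\gamma)}<\alpha_c<-p'.$$
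The first is a Hopf bifurcation value for the solution $\ell r^\gamma$, where $\ell^{p-2}=(\alpha+\gamma)/(\gamma^{p-1}(\gamma+N))$. The second is the focussing exponent of Gil and Vázquez [5]; it satisfies $\alpha_c\ge-(p-1)/(p-2)$.

The number of periodic profiles is left open in [1]. For $\alpha_c<\alpha<-p'$, it is not decided there whether the regular solutions have finitely or infinitely many zeros. Remarks 6.3 and 9.13 of [1] contain conjectures on the zeros, and the numerical observation of two cycles that coalesce.

### 1.1 Main results

#### 1.1.1 The case $\varepsilon=-1$

Here $u$ is defined for $t<0$ if $\alpha>-\gamma$, and for $t>0$ if $\alpha<-\gamma$. Stability refers to the corresponding cycle in the phase plane, as $r$ increases.

**Theorem 1.1.** *Assume $\varepsilon=-1$ and $\alpha<-p'$. There is $\bar\alpha=\bar\alpha(N,p)\in(\alpha_c,-p')$ such that the numbers of periodic profiles are exactly the following.*

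| range | positive | changing sign |
|---|---|---|
| $\alpha\le\alpha^*$ | 0 | 1, attracting |
| $\alpha^*<\alpha<\alpha_c$ | 1, repelling | 1, attracting |
| $\alpha=\alpha_c$ | 0 | 1, attracting |
| $\alpha_c<\alpha<\bar\alpha$ | 0 | 2, the inner repelling and the outer attracting |
| $\alpha=\bar\alpha$ | 0 | 1, of multiplicity two |
| $\bar\alpha<\alpha<-p'$ | 0 | 0 |

*All these cycles are hyperbolic, except the one at $\bar\alpha$.*

**Theorem 1.2.** *Assume $\varepsilon=-1$. There is a sequence $-p'=\bar\alpha_0>\bar\alpha_1>\cdots$ converging to $\bar\alpha$ such that, for any regular solution $w$ and $n\ge1$:*

*(i) If $\bar\alpha_n<\alpha<\bar\alpha_{n-1}$, then $w$ has exactly $n+1$ zeros and $\lim_{r\to\infty}r^{-\gamma}|w|=\ell$.*

*(ii) If $\alpha=\bar\alpha_n$, then $w$ has exactly $n+1$ zeros and $\lim_{r\to\infty}r^\alpha w=L\ne0$. Thus $u$ has the final data $L|x|^{|\alpha|}$.*

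*(iii) If $\alpha\le\bar\alpha$, then $w$ has infinitely many zeros, and its trajectory tends to the outermost cycle.*

*Moreover $n^2(\bar\alpha_n-\bar\alpha)$ has a finite positive limit.*

This is the conjecture of [1, Remark 9.13], except that the number of zeros in (i) is printed there as $n$. The solutions in (ii) correspond to the radial heat polynomials of the case $p=2$. In contrast with that case, their degrees $|\bar\alpha_n|$ are bounded. Corollary 6.1 lists the limit sets of the remaining solutions.

#### 1.1.2 The case $\varepsilon=1$

**Theorem 1.3.** *Assume $\varepsilon=1$. There is a sequence $N=\hat\alpha_0<\hat\alpha_1<\cdots$ such that, for $n\ge1$ and $\hat\alpha_{n-1}<\alpha\le\hat\alpha_n$, the regular solutions have exactly $n$ simple zeros. They have compact support if $\alpha=\hat\alpha_n$, and satisfy $\lim_{r\to\infty}r^\alpha w=L\neq0$ otherwise. Moreover*
$$\lim_{n\to\infty}\frac{\hat\alpha_n}{n^2}=\frac{16\,(2p+N(p-2))\cot(\pi/p)}{\pi(p+2)(3p-2)}.\tag{1.1}$$

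The existence of $(\hat\alpha_n)$ is the conjecture of [1, Remark 6.3]. It is also the counterpart of Hulshof's theorem [6] for the porous medium equation, under the radial equivalence of Iagar, Sánchez and Vázquez [8], and we do not claim it as new.

Hulshof, King and Bowen [7] studied sign-changing backward solutions of the porous medium equation, partly by formal methods. We have not been able to compare our results with theirs in detail, and the shooting argument for $(\bar\alpha_n)$ may overlap with that work. We know of no earlier proof of the exact count in Theorem 1.1.

That count rests on Theorem 3.3, which shows that a half-return map $P$ has a unimodal quotient $P(h)/h$. The Rychkov–Zhang criteria for two limit cycles (see [2]) require a single stationary point, whereas we have three. For positive profiles we use a known theorem on quadratic systems [3]. Our monotonicity in the parameter is an instance of Duff's rotated vector fields [4].

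## 2. Different formulations of the problem

From now on $\varepsilon\alpha>0$. We write
$$q=\frac1{p-1},\quad \kappa=1-q,\quad \phi(s)=|s|^{q-1}s,\quad a=2\gamma+N,\quad b=\gamma(\gamma+N).$$

### 2.1 The phase plane

Following [1], set $\tau=\ln r$, $y=r^{-\gamma}w$ and $Y=-r^{(1-\gamma)(p-1)}|w'|^{p-2}w'$. Then $(E_w)$ becomes
$$y'=-\gamma y-\phi(Y),\qquad Y'=-(\gamma+N)Y+\varepsilon(\alpha y-\phi(Y)).\tag{S}$$
We use the following results of [1], numbered as in the arXiv version.

**Proposition 2.1.** *(i) (Prop. 3.1, Th. 3.9, Cor. 3.10.) Each point other than the origin lies on a unique trajectory. Up to sign, only one trajectory $\mathcal T_\varepsilon$ has the origin as an endpoint at a finite time, and its slope there is $\varepsilon$. It starts there if $\varepsilon=-1$. It ends there if $\varepsilon=1$, and then $w$ has compact support.*

*(ii) (Th. 3.3.) The regular solutions with $w(0)>0$ describe one trajectory $\mathcal T_r$. On it, $y\to\infty$ and $Y/y\to\varepsilon\alpha/N$ as $\tau\to-\infty$.*

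*(iii) (Props. 3.8, 4.1–4.3, Ths. 5.3, 7.1.) Let $\varepsilon=-1$. All trajectories are bounded as $\tau\to\infty$. If $\alpha\le-\gamma$, none tends to the origin as $\tau\to\infty$. If $\alpha>-\gamma$, none tends to the origin as $\tau\to-\infty$, and up to sign exactly one, $\mathcal T_\alpha$, does so as $\tau\to\infty$. On $\mathcal T_\alpha$, $Y\ne0$ for large $\tau$ and $r^\alpha w\to L\ne0$.*

*(iv) (Prop. 2.5, Ths. 9.9–9.12.) Let $\varepsilon=-1$ and $\alpha<-p'$. If $\alpha<\alpha_c$, then $Y$ changes sign on $\mathcal T_\varepsilon$, and does not vanish on $\mathcal T_\alpha$ when $\alpha>-\gamma$. If $\alpha\ge\alpha_c$, then $Y$ does not vanish on $\mathcal T_\varepsilon$, and $\mathcal T_\varepsilon=\pm\mathcal T_\alpha$ exactly when $\alpha=\alpha_c$. If $\alpha^*<\alpha<\alpha_c$, there is a cycle in $\{Y<0\}$. For $\alpha=\alpha^*$, the two nonzero stationary points are weak sources.*

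*(v) (Prop. 4.1, Th. 6.1.) Let $\varepsilon=1$. On all trajectories except $\pm\mathcal T_\varepsilon$, one has $(y,Y)\to(0,0)$, $Y/y\to0^+$ and $r^\alpha w\to L\ne0$ as $\tau\to\infty$. For $\alpha=N$, $\mathcal T_r$ is the half-line $Y=y>0$. For $\alpha>N$, the regular solutions have a simple zero.*

Multiplying the field of (S) by $y^2+Y^2$ gives a continuous field with unique solutions, so the Poincaré–Bendixson theorem applies.

### 2.2 A Liénard equation and a quadratic system

Eliminate $y$ and put $Y=kX$, $V=X'$, with a constant $k>0$. We obtain
$$X''+(a-\mu|X|^{q-1})X'+bX-\nu\phi(X)=0.\tag{L}$$
For $\alpha>-\gamma$ we take $k^{q-1}=b/(\alpha+\gamma)$, which gives
$$\mu=-\frac{\varepsilon qb}{\alpha+\gamma},\qquad\nu=-\varepsilon b.$$
For $\alpha\le-\gamma$ we take $k=1$, which gives $\mu=q$ and $\nu=\alpha+\gamma\le0$.

The map $(y,Y)\mapsto(X,V)$ is an odd homeomorphism of the plane, and $kV=|\alpha|y$ on $\{X=0\}$. We choose the signs of $\mathcal T_\varepsilon$ and $\mathcal T_\alpha$ so that $X>0$ near the origin.

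If $\nu=b$, the points $\pm M$, with $M=(1,0)$, are stationary and represent $w=\mp\ell r^\gamma$. They are sinks for $\alpha>\alpha^*$, that is $\mu<a$, and sources for $\alpha<\alpha^*$.

Where $X>0$, the functions $\theta=V/X$ and $z=X^{q-1}$ satisfy the quadratic system
$$\theta'=-\Delta,\qquad z'=-\kappa\theta z,\tag{Q}$$
with
$$\Delta=Q(\theta)-zE(\theta),\qquad Q(\theta)=\theta^2+a\theta+b,\qquad E(\theta)=\mu\theta+\nu.$$
The roots of $Q$ are $-\gamma$ and $-\gamma-N$. The root of $E$ is $\theta_0=-(p-1)(\alpha+\gamma)$.

Along a solution, define
$$f=a-\mu z,\qquad\Omega=X^{-2}e^{-\int f\,d\tau},\qquad\xi=\frac\Delta\Omega,\qquad K=\frac{\kappa zE}\Omega.$$
We have $\Omega'=-(2\theta+f)\Omega$ and $\Delta'=-(2\theta+f)\Delta+\kappa\theta zE$. Hence
$$\xi'=\theta K,\qquad K'=(1+q)\theta K-\frac{\kappa zG}\Omega,\tag{2.1}$$
where
$$G=\mu Q-aE=\mu\theta^2+\mu b-a\nu .$$

## 3. The return map

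For $h>0$, let $X_h$ be the solution of (L) with $X(0)=0$ and $V(0)=h$. Suppose that it has a first positive zero $T$, and that $V(T)<0$. We then call its restriction to $[0,T]$ an *arch*, and set
$$P(h)=-V(T).$$
Let $I$ be the set of such $h$. Since (L) is odd, the successive values of $|V|$ at the zeros of $X$ are obtained by iterating $P$.

Near a point $(0,V_0)$ with $V_0\ne0$, take $X$ as the variable. The function $U=V-\mu\phi(X)/q$ satisfies
$$\frac{dU}{dX}=-a-\frac{bX-\nu\phi(X)}{U+\mu\phi(X)/q}.$$
The right side is continuous, together with all its derivatives in $U$ and in the coefficients. So $V(X)$ depends smoothly on the data and the coefficients, up to $X=0$. In particular arches persist under perturbation, and $P$ is smooth in $(h,\mu)$.

**Lemma 3.1.** *(i) If $X>0$ on an interval and $X\to0$ at both ends, then $V$ vanishes exactly once in that interval.*

*(ii) Along an arch, $\Delta>0$. In particular $Q(\theta_0)>0$.*

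**Proof.** (i) At a zero of $V$ we have $V'=\nu X^q-bX$, which is negative if $\nu\le0$. Let $\nu=b$. The zeros of $V$ are then strict maxima of $X$ with $X>1$, or strict minima with $X<1$.

Suppose there is a first minimum, at time $\tau_2$. Let $\tau_1<\tau_2$ be the time on the initial increasing part at which $X(\tau_1)=X(\tau_2)$. The arc $[\tau_1,\tau_2]$ and the vertical segment joining its ends bound a domain in $\{X>X(\tau_2)\}$. The field points into this domain along the segment, and the trajectory enters it after $\tau_2$. This contradicts $X\to0$.

(ii) Along an arch, $\theta$ goes from $+\infty$ to $-\infty$. By (i) it vanishes once, and $\Delta=-V'/X>0$ at that time.

On the line $\theta=\theta_0$ we have $\theta'=-Q(\theta_0)$, a constant. The line is therefore crossed exactly once, and $\Delta=Q(\theta_0)>0$ there.

Also $\Delta\sim\theta^2$ at both ends of the arch. These crossings cut the arch into at most three intervals. On each of them $\xi$ is monotone by (2.1), and positive near both ends. Thus $\xi>0$. ∎

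On an arch, we take the integral in $\Omega$ from $0$ and put $D=\int_0^Tf\,d\tau$. Since $X^2\Delta-V^2$ and $X^2zE=X^q(\mu V+\nu X)$ vanish at both ends,
$$\xi(0)=h^2,\qquad\xi(T)=P^2e^D,\qquad K(0)=K(T)=0.\tag{3.1}$$

**Lemma 3.2.** *For $h\in I$ we have $P_\mu>0$ (at fixed $\nu$), and*
$$PP_h=he^{-D},\qquad D_h=h\int_0^T\frac{\kappa zG}{\Omega\,\xi^2}\,d\tau.\tag{3.2}$$

**Proof.** By Lemma 3.1, $\theta\in\mathbb R$ is a parameter on the arch, and $d\ln X/d\theta=-\theta/\Delta$. Let $\omega$ and $\tilde\omega$ be the derivatives of $\ln X$ with respect to $h$ and $\mu$, at fixed $\theta$. Differentiating this equation and returning to the variable $\tau$, we find
$$(\xi\omega)'=0,\qquad(\xi\tilde\omega)'=z\theta^2/\Omega.$$

Near either end, write the arch as $V=V(X;h,\mu)$ and differentiate the relation $V=\theta X$. This gives $\omega=V_h/(V-XV_X)$, and the same formula with $V_\mu$ for $\tilde\omega$. As $XV_X\to0$,
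$$\omega(0)=1/h,\qquad\omega(T)=P_h/P,\qquad\tilde\omega(0)=0,\qquad\tilde\omega(T)=P_\mu/P.$$
Hence $P_\mu>0$ and $\omega=h/\xi$. With (3.1), this gives the first formula in (3.2).

Next, $D=\int_{\mathbb R}(f/\Delta)\,d\theta$. We have $\partial_z(f/\Delta)=-G/\Delta^2$ and $\partial_hz=-\kappa z\omega$, so
$$D_h=\int_{\mathbb R}\frac{\kappa zG\omega}{\Delta^2}\,d\theta .$$
The differentiation is justified because this integrand is $O(|\theta|^{\kappa-2})$ at infinity, locally uniformly in $h$, and $\kappa<1$. Substituting $\omega=h/\xi$ and $|d\theta|=\Delta\,d\tau$ gives the second formula. ∎

**Theorem 3.3.** *Assume $\varepsilon=-1$ and $\alpha<0$. Every critical point of $h\mapsto P(h)/h$ in $I$ is a nondegenerate maximum.*

**Proof.** Set $\Lambda=hP_h/P$. By (3.1) and (3.2),
$$\Lambda=\frac{h^2e^{-D}}{P^2}=\frac{\xi(0)}{\xi(T)},\qquad \Big(\ln\frac Ph\Big)_h=\frac{\Lambda-1}h.$$
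At a critical point we therefore have $\xi(0)=\xi(T)$ and $\Lambda_h=-D_h$. We must show that $D_h>0$.

*Case $\alpha\le\alpha^*$.* This condition is equivalent to $a\nu\le\mu b$. Then $G\ge\mu\theta^2$, and (3.2) gives $D_h>0$.

*Case $\alpha>\alpha^*$.* Now $\nu=b$, $0<\mu<a$ and $\theta_0<0$. By (2.1), $\kappa zG/\Omega=(1+q)\xi'-K'$. Insert this in (3.2), use $\xi(0)=\xi(T)$ and $K(0)=K(T)=0$, and integrate by parts. We get
$$D_h=-2h\int_0^TK\,\xi^{-3}\xi'\,d\tau.\tag{3.3}$$

Let $\tau_1<\tau_2$ be the times at which $\theta=0$ and $\theta=\theta_0$. Write $\xi_0=\xi(0)$ and $\xi_i=\xi(\tau_i)$. By (2.1):

- on $(0,\tau_1)$, $\xi$ increases from $\xi_0$ to $\xi_1$, and $K=K_1(\xi)>0$;
- on $(\tau_1,\tau_2)$, $\xi$ decreases from $\xi_1$ to $\xi_2$, and $K=K_2(\xi)>0$;
- on $(\tau_2,T)$, $\xi$ increases from $\xi_2$ to $\xi_0$, and $K<0$.

In particular $\xi_2<\xi_0<\xi_1$.

The slope $dK/d\xi$ depends on $\theta$ alone. Indeed, (2.1) and a partial fraction decomposition give
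$$\frac{dK}{d\xi}=1+q-\frac{G}{\theta E}=q+\frac{a-\mu}\theta+\frac{Q(\theta_0)}{|\theta_0|\,(\theta-\theta_0)}.\tag{3.4}$$
Both $a-\mu$ and $Q(\theta_0)$ are positive, the latter by Lemma 3.1. So the right side decreases in $\theta$ on $(\theta_0,0)$ and on $(0,\infty)$.

On the first time interval $\theta$ is a decreasing function of $\xi$, so $K_1$ is convex. On the second it is an increasing function of $\xi$, so $K_2$ is concave. Moreover
$$K_1(\xi_0)=0<K_2(\xi_0),\qquad K_1(\xi_1)=K_2(\xi_1).$$
Hence $K_1\le K_2$ on $[\xi_0,\xi_1]$. The integral in (3.3) equals
$$\int_{\xi_0}^{\xi_1}\frac{K_1-K_2}{\xi^3}\,d\xi-\int_{\xi_2}^{\xi_0}\frac{K_2}{\xi^3}\,d\xi+\int_{\tau_2}^T\frac{K\xi'}{\xi^3}\,d\tau .$$
The first term is nonpositive and the other two are negative. Thus $D_h>0$. ∎

## 4. Periodic solutions of constant sign

On a cycle that does not meet $\{X=0\}$, the profile $w$ is strictly monotone, so the periodic function $y$ has no zero. On a cycle that meets $\{X=0\}$, $y$ changes sign. Positive periodic profiles therefore correspond, up to sign, to cycles in $\{X>0\}$.

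We use the following theorem (see Coppel [3]): *a planar quadratic system with an invariant straight line has at most one limit cycle, and that limit cycle is hyperbolic.* It applies to (Q), which leaves $\{z=0\}$ invariant.

**Proposition 4.1.** *Assume $\varepsilon=-1$ and $\alpha<-p'$. There is a cycle in $\{X>0\}$ if and only if $\alpha^*<\alpha<\alpha_c$. It is then unique, hyperbolic and repelling. For $\alpha>\alpha_c$, every trajectory that stays in $\{X>0\}$ for large $\tau$, other than $\mathcal T_\alpha$, converges to $M$. This holds in particular for $\mathcal T_\varepsilon$.*

**Proof.** A cycle in $\{X>0\}$ surrounds a stationary point, so $\alpha>-\gamma$ and $\nu=b$. Over a period, the integrals of $\Delta$, $\theta$ and $\theta z$ vanish. Hence $\oint z=\oint(1+\theta^2/b)$, and
$$\oint f\,d\tau=\oint(a-\mu-\mu\theta^2/b)\,d\tau .$$
The divergence of (L) is $-f$. So for $\alpha\le\alpha^*$ every such cycle is hyperbolic and repelling. For $\alpha<\alpha^*$ the point $M$ is also repelling, and a trajectory just inside a cycle would have no possible limit set at $\infty$. Thus there is no cycle. There is none for $\alpha=\alpha^*$ either, since a hyperbolic cycle would persist for smaller $\alpha$.

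Let $\alpha>\alpha^*$, so that $M$ is a sink. The cycles are isolated. Otherwise analyticity would give a maximal annulus of cycles, whose inner boundary could be neither a cycle nor a sink. By the theorem above there is at most one cycle, and it is hyperbolic. It is repelling because $M$ is a sink. It exists for $\alpha<\alpha_c$ by Proposition 2.1(iv).

Let $\alpha>\alpha_c$. The trajectory $\mathcal T_\varepsilon$ stays in $\{X>0\}$, is bounded, and does not tend to the origin. There is no homoclinic loop, so it tends to $M$ or to a cycle. Both are impossible if a repelling cycle surrounds $M$. Hence there is no cycle, and the last assertions follow from the Poincaré–Bendixson theorem. By persistence, there is no cycle for $\alpha=\alpha_c$. ∎

## 5. Zeros of the regular solutions

We treat two ranges together:
$$\text{(B)}\quad\varepsilon=-1,\ \ \alpha_c<\alpha<-p';\qquad\qquad\text{(F)}\quad\varepsilon=1,\ \ \alpha>N.$$
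In each range $\nu$ is fixed and $\mu$ runs over an open interval. It decreases with $\alpha$ in (B) and increases with $\alpha$ in (F). The left end $\mu_0$ of the interval corresponds to $\alpha=-p'$ in (B), and to $\alpha=N$ in (F).

We first record two limit properties. An arc in $\{X>0,V<0\}$ is a graph $V=-\rho(X)$, with
$$\rho_X=a-\mu X^{q-1}-(bX-\nu X^q)/\rho.\tag{5.1}$$
For $X<1$, this gives $\rho_X\ge-\mu X^{q-1}$ if $\nu=b$, and $\rho\rho_X\ge-2b$ if $\nu=-b$, $\mu\le0$. Hence, if the arc reaches $\{X=0\}$,
$$\rho(0)\to0\quad\text{as }(X_0,\rho(X_0))\to(0,0),\text{ uniformly for bounded }\mu.\tag{5.2}$$

The second property is that, for $\varepsilon=-1$,
$$\text{the trajectory of }X_h\text{ converges to }\mathcal T_\varepsilon\text{ as }h\to0,\tag{5.3}$$
in the sense that it follows any compact arc of $\mathcal T_\varepsilon$. Indeed, $\mathcal T_\varepsilon$ begins as a graph $V=V_0(X)>0$. The trajectories of $X_h$ are graphs above it, and they decrease as $h$ decreases. Their limit is a trajectory $V\ge V_0$ that tends to $0$ with $X$. It leaves the origin at a finite time, so it is $\mathcal T_\varepsilon$.

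**Lemma 5.1.** *Assume $\varepsilon=-1$ and $\alpha<-p'$, or assume (F). Then $\mathcal T_r$ first meets $\{X=0\}$ at a point $(0,-R)$ with $R>0$. All large $h$ belong to $I$, and $P<R$ on $I$. In (B) and (F), $R$ is continuous and strictly increasing in $\mu$, and $R\to0$ as $\mu\to\mu_0$.*

**Proof.** By Proposition 2.1(ii), $(\theta,z)\to(-\gamma,0)$ on $\mathcal T_r$ as $\tau\to-\infty$. This point is a saddle of (Q), with eigenvalues $-N$ and $p'$, and its stable manifold lies in $\{z=0\}$. So $\mathcal T_r$ is an unstable separatrix and depends continuously on $\mu$. Along it,
$$\theta+\gamma\sim\frac{E(-\gamma)\,z}{N+p'},\qquad E(-\gamma)=\nu-\mu\gamma=\mu(p-1)(\alpha+p')<0.\tag{5.4}$$

Let $\varepsilon=-1$. Initially $\theta<-\gamma$ and $\Delta>0$. As long as $\theta<-\gamma$, we have $E\le E(-\gamma)<0$ and $\xi'>0$. Hence $\theta$ keeps decreasing. If $X$ stayed positive for all time, then $z\to\infty$ and eventually $\Delta\ge1+\theta^2/2$. This would make $\theta$ blow up in finite time, which is impossible. So $X$ vanishes, and $V\ne0$ there by Proposition 2.1(i).

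In (F), the line $\theta=0$ can only be crossed downwards, so $V<0$ while $X>0$. The function $w$ has a simple zero and then returns towards $0$. Thus $w'$ vanishes at a point where $w\ne0$, which gives $R>0$.

In both cases the initial part of $\mathcal T_r$ is a graph $V=-\rho(X)$ over $(0,\infty)$. No arch meets it, so $P<R$.

The function $X_h/h$ solves (L) with $\mu$ and $\nu$ multiplied by $h^{q-1}$. As $h\to\infty$ it therefore tends to $(e^{-\gamma\tau}-e^{-(\gamma+N)\tau})/N$. So $(\theta,z)(1)$ tends to a point of the stable manifold of the saddle. For large $h$ the trajectory then follows $\mathcal T_r$ through its transversal crossing, and $h\in I$.

Now let $\mu_1>\mu_2$, with corresponding graphs $\rho_1,\rho_2$. By (5.4), $\rho_1>\rho_2$ for large $X$. By (5.1), $(\rho_1-\rho_2)_X<0$ at any common point, with limit $-\infty$ if that point is $X=0$. So there is no largest common point, and $R(\mu_1)>R(\mu_2)$.

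For $\mu=\mu_0$, the separatrix is $\{\theta=-\gamma\}$ in (B) and $\{Y=y\}$ in (F). It tends to the origin with $V<0$. Continuous dependence and (5.2) give $R\to0$. ∎

**Lemma 5.2.** *In (B) and (F) there is a continuous nonincreasing function $H(\mu)>0$ with the following properties.*

*(i) $I=(H,\infty)$.*

*(ii) $X_H$ has no further simple zero. It describes $\mathcal T_\alpha$ in (B) and $\mathcal T_\varepsilon$ in (F).*

*(iii) For $h<H$, $X_h>0$ on $(0,\infty)$. Its trajectory tends to $M$ in (B), and $r^\alpha w\to L\ne0$ in (F).*

*Extended by $0$ for $0\le h\le H$, the map $P$ is continuous and nondecreasing in $h$ and in $\mu$. In (F), $H\ge c\,\alpha^{-\gamma}$ with $c=c(N,p)>0$.*

**Proof.** By Propositions 2.1 and 4.1, each $X_h$ either gives an arch, or behaves as in (ii), or behaves as in (iii). The first behaviour is open in $(h,\mu)$ and occurs for large $h$. The second occurs for at most one $h$ for each $\mu$. We show that the third is open and occurs for small $h$.

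In (B), this follows from (5.3), since $\mathcal T_\varepsilon$ converges to the sink $M$.

In (F), consider the triangle
$$\{0<Y<y/2,\ \ y<(4\alpha)^{-1/\kappa}\}.$$
In it $y'<0$. On its lower side $Y'>0$, and on its upper side
$$(Y-y/2)'=(2\alpha-N)Y-Y^q/2<0.$$
So the triangle is positively invariant. It does not meet $\mathcal T_\varepsilon$, which has slope $1$ at the origin. By Proposition 2.1(v), behaviour (iii) means that the trajectory enters the triangle before $X$ vanishes again, and this is an open condition. The trajectory starts at $(y,Y)=(kh/\alpha,0)$. So (iii) holds whenever $h<\alpha(4\alpha)^{-1/\kappa}/k$, and this bound is at least $c\alpha^{-\gamma}$ because $2/\kappa-1=\gamma$.

Connectedness now gives $H$ and (i)–(iii), and openness gives the continuity of $H$.

If $(h,\mu)$ is close to $(H(\tilde\mu),\tilde\mu)$, the trajectory of $X_h$ passes close to the origin in $\{X>0,V<0\}$. By (5.2), the extension of $P$ is continuous. Its partial derivatives are positive wherever $P>0$, by Lemma 3.2. Hence it is nondecreasing in both variables, and $H$ is nonincreasing. ∎

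Using the extended map, define
$$h_1=R,\qquad h_{j+1}=P(h_j).$$
Let $n(\alpha)$ be the first $j$ such that $h_j\le H$, or $\infty$ if there is none.

**Lemma 5.3.** *Assume (B) or (F).*

*(i) If $n=n(\alpha)$ is finite, the regular solutions have exactly $n+1$ simple zeros in (B), and exactly $n$ in (F). Their behaviour at infinity is that of Lemma 5.2(ii) if $h_n=H$, and that of Lemma 5.2(iii) if $h_n<H$.*

*(ii) If $n(\alpha)$ is not bounded by a finite constant on the range, there are $\mu_0<\mu_1<\mu_2<\cdots$ such that $h_n-H$ has the sign of $\mu-\mu_n$. In particular $n(\alpha)=n$ exactly for $\mu_{n-1}<\mu\le\mu_n$.*

**Proof.** (i) The function $X$ has $n$ simple zeros on $\mathcal T_r$. At these zeros $y$ has the sign of $V$, so its signs alternate, starting with $y<0$. Before, between and after them, $w$ is strictly monotone on its support, and $w(0)>0$. So $w$ has exactly $n$ zeros up to the last of them. After that, $w$ moves towards $0$. In (F) it converges to $0$ and has no further simple zero. In (B), $|w|\to\infty$, so it has exactly one more.

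(ii) By Lemmas 3.2, 5.1 and 5.2, $h_n-H$ is continuous and nondecreasing in $\mu$, and strictly increasing where $h_n>0$. It is negative near $\mu_0$, since $h_n\le R\to0$ and $H$ is nonincreasing. It is positive wherever $n(\alpha)>n$. Hence it has a unique zero $\mu_n$. At $\mu_n$ we have $h_{n+1}=0<H$, so $\mu_{n+1}>\mu_n$. ∎

## 6. The case $\varepsilon=-1$

**Proof of Theorem 1.1.** Positive profiles are counted by Proposition 4.1. Since $P$ is increasing, the cycles that meet $\{X=0\}$ correspond bijectively to the fixed points of $P$ in $I$. Their multipliers are $P_h^2$. Also $P/h\to0$ as $h\to\infty$, by Lemma 5.1.

*(1) Case $\alpha\le\alpha_c$.* We first show that $I=(0,\infty)$. The trajectory $\mathcal T_\varepsilon$ leaves the origin and returns to $\{X=0\}$, transversally if $\alpha<\alpha_c$ and at the origin if $\alpha=\alpha_c$. By Lemma 3.1(i), this arc crosses $\{V=0\}$ once, and it encloses $M$ when $\nu=b$.

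While $X_h>0$, its trajectory stays outside this arc. So it meets $\{V=0\}$ only where $V'<0$, hence at most once. If $X_h$ stayed positive, it would be eventually monotone and its trajectory would converge to the origin. This contradicts Proposition 2.1(iii) and (iv). Thus $I=(0,\infty)$.

Next we show that $P/h\to\infty$ as $h\to0$. For $\alpha<\alpha_c$, the crossing point of $\mathcal T_\varepsilon$ gives a positive lower bound for $P$.

For $\alpha=\alpha_c$, choose $X_1>0$ so small that $f\le-1$ when $X\le X_1$. By (5.3), as $h\to0$ the time spent by the arch in $\{X\ge X_1\}$ stays bounded. Its total duration tends to infinity, because $\mathcal T_\alpha$ takes infinite time to reach the origin. Hence $D\to-\infty$. By (3.2),
$$P(h)^2\ge2\int_0^hse^{-D(s)}\,ds,$$
and so $P/h\to\infty$.

By Theorem 3.3, a critical point of $P/h$ would be unique and a global maximum, which is impossible. So $(P/h)_h<0$, and $P$ has exactly one fixed point. At that point $P_h<1$.

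*(2) Case $\alpha_c<\alpha<-p'$.* By Lemma 5.2, $P/h$ tends to $0$ at both ends of $I=(H,\infty)$. By Theorem 3.3 it has exactly one critical point, a nondegenerate maximum. Let $S(\alpha)$ be its maximum value.

The function $S$ is smooth by the implicit function theorem, and $S'<0$ because $P_\mu>0$. By (1) and the persistence of arches, $S>1$ near $\alpha_c$. Moreover $S\le R/H\to0$ as $\alpha\to-p'$. So $S(\bar\alpha)=1$ for exactly one $\bar\alpha\in(\alpha_c,-p')$.

For $\alpha<\bar\alpha$ there are exactly two fixed points, with $P_h>1$ at the smaller and $P_h<1$ at the larger. For $\alpha>\bar\alpha$ there is none. For $\alpha=\bar\alpha$ there is exactly one, $\bar h$, and there
$$P_h=1,\qquad P_{hh}<0,\qquad P_\alpha<0.\qquad ∎$$

**Proof of Theorem 1.2.** Let $\alpha\le\bar\alpha$. Since $R>P$ on $I$, the number $R$ exceeds the largest fixed point, and the iterates of $R$ decrease to that fixed point. This proves (iii).

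In particular $n(\bar\alpha)=\infty$. Lemma 5.3 then gives exponents $\bar\alpha_n>\bar\alpha$ satisfying (i) and (ii). For $\alpha>\bar\alpha$ we have $h_j\le S^{j-1}R\to0$, so $n(\alpha)$ is finite. Hence $\bar\alpha_n\to\bar\alpha$.

The rate follows from the classical estimate of the passage time near a fold. Put $\delta=\alpha-\bar\alpha>0$, and let $A=-P_\alpha$ and $B=-P_{hh}/2$, both evaluated at $(\bar h,\bar\alpha)$. Fix a small $\eta>0$ and let $J=[\bar h-\eta,\bar h+\eta]$.

Outside $J$ we have $P\le(1-c_\eta)h$ with $c_\eta>0$, because $P$ is nonincreasing in $\alpha$. As $\delta\to0$, $R$ stays bounded and $H$ stays away from $0$. So the number of indices $j<n(\alpha)$ with $h_j\notin J$ stays bounded.

On $J$, for $\delta\le\eta$,
$$h-P(h)=(1+O(\eta))\big(A\delta+B(h-\bar h)^2\big),\qquad 1-P_h=O(\eta).$$
Each step inside $J$ thus contributes $1+O(\eta)$ to the integral $\int_Jdh/(h-P(h))$. Letting $\delta\to0$ and then $\eta\to0$, we obtain $n(\alpha)\sqrt\delta\to\pi/\sqrt{AB}$. Since $n(\bar\alpha_n)=n$,
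$$n^2(\bar\alpha_n-\bar\alpha)\to\frac{\pi^2}{AB}.\qquad ∎$$

We can now describe the whole phase plane. Let $\mathcal O$ and $\mathcal O'$ be the outer and inner sign-changing cycles, with $\mathcal O'=\mathcal O$ at $\bar\alpha$. Let $\mathcal C$ be the cycle around $M$, and let $\Gamma$ be the homoclinic loop at $\alpha_c$. We write $\Sigma\to\Sigma'$ for a trajectory with limit sets $\Sigma$ at $-\infty$ and $\Sigma'$ at $+\infty$. The symbol $\infty$ means that the trajectory is unbounded at $-\infty$.

**Corollary 6.1.** *Assume $\varepsilon=-1$ and $\alpha<-p'$. Apart from the stationary points, the cycles, $\pm\mathcal T_\varepsilon$ and $\pm\mathcal T_\alpha$, the trajectories are, up to sign, exactly of the following types.*

| range | types |
|---|---|
| $\alpha\le-\gamma$ | $\infty\to\mathcal O$; $\ (0,0)\to\mathcal O$ |
| $-\gamma<\alpha\le\alpha^*$ | $\infty\to\mathcal O$; $\ M\to\mathcal O$ |
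| $\alpha^*<\alpha<\alpha_c$ | $\infty\to\mathcal O$; $\ \mathcal C\to\mathcal O$; $\ \mathcal C\to M$ |
| $\alpha=\alpha_c$ | $\infty\to\mathcal O$; $\ \Gamma\cup(-\Gamma)\to\mathcal O$; $\ \Gamma\to M$ |
| $\alpha_c<\alpha<\bar\alpha$ | $\infty\to\mathcal O$; $\ \mathcal O'\to\mathcal O$; $\ \mathcal O'\to M$ |
| $\alpha=\bar\alpha$ | $\infty\to\mathcal O$; $\ \mathcal O\to M$ |
| $\alpha>\bar\alpha$ | $\infty\to M$ |

**Proof.** For $\alpha\ne\alpha_c$ there is no homoclinic loop, so a bounded half-trajectory tends to a stationary point or to a cycle. We know all of these and their stability on each side. Together with Proposition 2.1(iii), this gives the list, one region at a time.

Let $\alpha=\alpha_c$. Inside $\Gamma$, the only possible limit set at $-\infty$ is $\Gamma$. The two limit sets of a nonperiodic trajectory share no regular point, so the limit at $+\infty$ is $M$.

Outside $\pm\Gamma$, every trajectory meets $\{X=0\}$, by the argument in part (1) of the proof of Theorem 1.1. Let $h^*$ be the fixed point of $P$. By (5.2) and (5.3), $P(0^+)=0$. Hence $P$ is a bijection of $(0,h^*)$ with $P(h)>h$. The forward iterates tend to $h^*$ and the backward iterates tend to $0$. Outside $\mathcal O$, the forward iterates also tend to $h^*$, and there is no possible limit set at $-\infty$. ∎

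## 7. The case $\varepsilon=1$

**Proof of Theorem 1.3.** Put $m=-\mu=qb/(\alpha+\gamma)$, which tends to $0$ as $\alpha\to\infty$. The energy
$$\mathcal E=\frac{V^2}2+\frac{bX^2}2+\frac{b|X|^{p'}}{p'}$$
decreases along solutions of (L), so $P(h)<h$.

*(1) Existence of the sequence.* Consider (L) with $m=0$. Then $\mathcal E'=-aV^2\ge-2a\mathcal E$. So every nontrivial solution tends to the origin, by the invariance principle, and does not reach it in finite time. It cannot stay positive, since $\Delta=Q(\theta)+bz$ with $z\to\infty$ would make $\theta$ blow up.

Therefore, for $m=0$, the separatrix of the saddle $(-\gamma,0)$ crosses $\{X=0\}$ transversally infinitely often, and the corresponding $h_j$ tend to $0$. Each $h_j$ is continuous at $m=0$. Hence $n(\alpha)\to\infty$ as $\alpha\to\infty$, and Lemma 5.3 gives the sequence $(\hat\alpha_n)$. It tends to infinity because $n(\alpha)$ is finite for each $\alpha$, by [1, Th. 6.1].

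*(2) Proof of (1.1).* Put $s=h^{1/\gamma}$ and $X_h(\tau)=s^{\gamma+1}Z(\tau/s)$. Then
$$Z''+\Big(as+\frac ms|Z|^{q-1}\Big)Z'+bs^2Z+b\phi(Z)=0,\qquad Z(0)=0,\quad Z'(0)=1.$$
Let $Z_0$ be the arch of $Z''+b\phi(Z)=0$ with the same data. The energy identity gives
$$P(h)/h=1-(ac_1s+c_2m/s)(1+o(1))\quad\text{as }s\to0,\ m/s\to0,\tag{7.1}$$
where $c_1=\int Z_0'^2$ and $c_2=\int Z_0^{q-1}Z_0'^2$. Since $Z_0'^2=1-2bZ_0^{p'}/p'$, these integrals are beta functions, and the reflection formula yields
$$c_1c_2=\frac2{bp'}\,\mathrm B\Big(\frac1{p'},\frac32\Big)\mathrm B\Big(\frac1p,\frac32\Big)=\frac2{bp'}\cdot\frac{2\pi p^3\cot(\pi/p)}{(p+2)(3p-2)(p-2)}.\tag{7.2}$$

Fix a small $\eta>0$ and set $s_j=h_j^{1/\gamma}$. We count the indices $j<n(\alpha)$ as $m\to0$.

- The number with $s_j>\eta$ stays bounded, by (1).
- Suppose $s_j<m/\eta$. Since $P$ is nonincreasing in $m$, we may bound it above by replacing $m$ with $\eta s_j$. Then (7.1) gives $h_{j+1}\le(1-c\eta)h_j$ for a constant $c>0$. By Lemma 5.2, $H^{1/\gamma}$ is at least a constant multiple of $m$. So the number of these indices also stays bounded.
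- If $m/\eta\le s_j\le\eta$, then (7.1) shows that the step from $s_j$ to $s_{j+1}$ contributes $1+o(1)$ to $\gamma\int ds/(ac_1s^2+c_2m)$. Here $o(1)$ tends to $0$ with $\eta$, uniformly in $j$ and $m$.

Letting $m\to0$ and then $\eta\to0$, we obtain
$$n(\alpha)\sim\frac{\pi\gamma}{2\sqrt{ac_1c_2m}}.$$
Since $m\sim qb/\alpha$ and $n(\hat\alpha_n)=n$, it follows that
$$\frac{\hat\alpha_n}{n^2}\to\frac{4aqb\,c_1c_2}{\pi^2\gamma^2}.$$
By (7.2) and the identity $a(p-2)=2p+N(p-2)$, this is (1.1). ∎
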